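# A Short Proof that Shaving Logs Implies Lower Bounds for Depth-Two Threshold Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen (2018) proved that $\mathsf{NEXP}$ has no polynomial-size $\mathsf{THR}\circ\mathsf{THR}$ circuits, provided that all logarithmic factors can be shaved from the quadratic algorithm for one of five problems in polylogarithmic dimension. The problems are Hopcroft's problem, Furthest Pair, Bichromatic Closest Pair, and integer and weighted Maximum Inner Product. We give a short proof of this theorem, based on two observations.

- **One normal form handles both layers.** Write the top gate with decreasing powers of two as weights. The bottom gates can then be rounded down without creating satisfying assignments, and the top gate fires exactly when some prefix sum *equals* its threshold.
- **One sum of squares handles all five problems.** Such equations combine into a nonnegative low-rank matrix, and each of the five problems directly detects whether this matrix has a zero.

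The proof uses no hashing, no simulation theorems for threshold circuits, and no outside geometric reductions. It cites only Williams' original theorem for general circuits and the classical bound on threshold weights.

## 1 Introduction

How much must a geometric algorithm improve on brute force before it yields a new circuit lower bound? Williams [Wil13, Wil14a] showed that slightly faster satisfiability algorithms give lower bounds for $\mathsf{NEXP}$. A long-standing target for this method is $\mathsf{THR}\circ\mathsf{THR}$, the class of depth-two circuits of linear threshold gates with unrestricted weights. The known lower bounds for this class are still only polynomial; see [Tom26, Section 1.3] for a recent account.

Chen [Che18a] showed that a super-polylogarithmic saving for any of several basic geometric problems would give a super-polynomial bound. His argument passes through several intermediate circuit classes. In this paper we go from the circuit to the point set directly.

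### 1.1 Our Results

#### Consequence of Shaving Logs

We give a new proof of the main theorem of [Che18a].

**Theorem 1.1** ([Che18a, Theorem 1.1]). *Suppose that one of the problems below can be solved deterministically in time $N^2\,\mathrm{poly}(d)/\log^{\omega(1)}N$ whenever $d$ is polylogarithmic in $N$. Then $\mathsf{NEXP}$ does not have polynomial-size $\mathsf{THR}\circ\mathsf{THR}$ circuits.*

1. *Hopcroft's problem: among $N$ vectors in $\mathbb Z^d$, find two that are orthogonal.*
2. *$\ell_2$-Furthest-Pair: among $N$ points in $\mathbb R^d$, find two at maximum distance.*
3. *Bichromatic $\ell_2$-Closest-Pair: for $N$-point sets $A,B\subseteq\mathbb R^d$, minimize $\|a-b\|_2$ over $A\times B$.*
4. *$\mathbb Z$-Max-IP: for $N$-point sets $A,B\subseteq\mathbb Z^d$, maximize $a\cdot b$ over $A\times B$.*
5. *Weighted-Max-IP: for $w\in\mathbb Z^d$ and $N$-point sets $A,B\subseteq\{0,1\}^d$, maximize $\sum_i w_ia_ib_i$ over $A\times B$.*

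#### A Structure Lemma for $\mathsf{THR}\circ\mathsf{THR}$ Circuits

Split the $n$ inputs of a circuit into halves $x,y\in\{0,1\}^{n/2}$, and put $N=2^{n/2}$. A *rectangle* is a product $u(x)v(y)$ of two Boolean functions, stored as two truth tables of length $N$. A *rectangle sum of length $d$* is an integer linear combination of $d$ rectangles.

Up to a short list of exceptions, the satisfying assignments of a $\mathsf{THR}\circ\mathsf{THR}$ circuit are the zeros of a few rectangle sums.

**Lemma 1.2** (Structure Lemma). *Let $C$ be a $\mathsf{THR}\circ\mathsf{THR}$ circuit of size $s\ge n$, and let $t\le N$ be a power of two. In time $\mathrm{poly}(s)\cdot(Nt+N^2/t)$ one can compute a list $E$ of at most $mN^2/t$ inputs and rectangle sums $P_1,\dots,P_m$, where $m=\mathrm{poly}(s)$, such that:*

- *$C$ accepts every zero of every $P_\ell$.*
- *Every input accepted by $C$ lies in $E$ or is a zero of some $P_\ell$.*

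*Each $P_\ell$ has length at most $mt+1$ and coefficients of $\mathrm{poly}(s)$ bits.*

#### Comparison with the Earlier Proofs

There are two proofs in [Che18a], one in Sections 3–4 and a shorter variant in Appendix A. They differ only in their treatment of the bottom gates. Below, $\mathsf{ETHR}$ denotes exact threshold gates and $\mathsf{DOR}$ denotes disjoint OR gates.

| Task | In [Che18a] | Here |
|---|---|---|
| Top gate | The simulation $\mathsf{THR}\subseteq\mathsf{DOR}\circ\mathsf{ETHR}$ of [HP10], which is applied repeatedly | Prefix sums (Lemma 3.1) |
| Bottom gates | Hashing modulo primes, or joint ranking with buckets and penalty coordinates | Sort and round down (Lemma 3.2) |
| AND of three circuits | Two more results of [HP10], to return to $\mathsf{THR}\circ\mathsf{THR}$ | Add three squares |
| The five problems | Two encodings, then the reductions of [Wil18, Che18b] | One embedding (Lemma 4.1) |
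| Lower bound | The refinement of Williams' theorem in [BV14] | The original theorem and a gate-by-gate check |

The saving comes from letting steps do two jobs. The normal form at the top gate produces equations, and it also makes rounding errors one-sided. Squaring expresses the conjunction, and it also turns the search for a zero into an optimization problem. We never have to convert an intermediate object back into a circuit.

We reprove only Theorem 1.1. The exact structure lemmas of [Che18a] have further applications, which we do not address.

### 1.2 Related Works

**Sources of the ideas.** The closest earlier argument is [Che18a, Appendix A]. Like it, we cut a sorted list into blocks and treat the remaining pairs by brute force. This technique is due to Matoušek [Mat91], and Williams [Wil14b] applied it to threshold circuits. Giving all top weights one sign to make errors one-sided comes from the proof of Structure Lemma I in [Che18a].

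Hansen and Podolskii [HP10] first wrote a threshold gate as an OR of polynomially many equations. We obtain the version we need from a folklore fact about denominations that divide one another, familiar from bin packing [CGJ87]. Splitting weights into bits and padding the threshold is also standard in encodings of pseudo-Boolean constraints [BBR09].

Squaring an inner product and padding vectors to equal norm are used in [Wil18, Che18b]. Guessing restricted circuits for the gates of a general circuit, and then verifying them, is from [Wil14a].

**Later work.** Chen and Williams [CW19] prove equivalences between circuit-analysis problems for $\mathsf{THR}\circ\mathsf{THR}$ and for weaker classes, and use PCPs of proximity to obtain lower bounds from derandomization. Saha, Xu and Ye [SXY26] give conditional $N^{2-o(1)}$ lower bounds for problems 1–4 in every constructible super-constant dimension. Such bounds do not exclude shaving logarithms.

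## 2 Preliminaries

### 2.1 Circuits and Algorithms

We write $[\,\cdot\,]$ for the indicator of a condition. A threshold gate computes $[\sum_{i=1}^r w_iz_i\ge\theta]$ on Boolean inputs $z_i$. Its weights and threshold can be taken to be integers of $O(r\log r)$ bits [MTT61]. We may therefore define the *size* of a circuit as the length of its description, with integer weights in binary, without changing the meaning of polynomial size.

Variables, constants and negations of threshold gates are threshold gates. Polynomial-size $\mathsf{THR}\circ\mathsf{THR}$ is closed under negation and under fixing inputs, and it is contained in $\mathsf{P}/\mathrm{poly}$.

We use only the following consequence of the hypothesis of Theorem 1.1.

> **(H)** For one of the five problems and every constant $K$, instances of dimension at most $\log^K N$, with integer entries of at most $\log^K N$ bits, can be solved in time $O(N^2/\log^K N)$.

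For the two distance problems, the algorithm may return an optimal pair or its squared distance. The reductions in [Che18a] also produce entries of polylogarithmic length. Remark 4.3 shows that $O(\log N)$ bits are enough.

### 2.2 Lower Bounds from Satisfiability Algorithms

**Theorem 2.1** (Williams [Wil13]). *Suppose that for every $k$ there is a nondeterministic $O(2^n/n^k)$-time algorithm that, given a fan-in-two Boolean circuit with $n$ inputs and at most $n^k$ gates, has an accepting computation exactly when the circuit is unsatisfiable. Then $\mathsf{NEXP}\not\subseteq\mathsf{P}/\mathrm{poly}$.*

The theorem is often phrased with a super-polynomial saving. Its proof uses a single polynomial size bound and a fixed polynomial saving, which gives the form above.

## 3 The Structure Lemma

We need one simple fact for each layer.

**Lemma 3.1** (Top gate). *Let $T\ge w_1\ge\dots\ge w_m\ge1$ be powers of two. For $z\in\{0,1\}^m$, put $S_\ell=\sum_{i\le\ell}w_iz_i$. If $S_m\ge T$, then $S_\ell=T$ for some $\ell$.*

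*Proof.* Take the least $\ell$ with $S_\ell\ge T$. Then $T\le S_\ell<T+w_\ell$. Both $S_\ell$ and $T$ are multiples of $w_\ell$, so they are equal. ∎

**Lemma 3.2** (Bottom gates). *Let $G(x,y)$ be a threshold gate of size at most $s$, where $s\ge n$, and let $t\le N$ be a power of two. There are a sum $\widehat G$ of $t$ rectangles and a list of at most $N^2/t$ inputs such that $\widehat G\le G$ everywhere and $\widehat G=G$ outside the list. Both can be computed in time $\mathrm{poly}(s)\cdot(Nt+N^2/t)$.*

*Proof.* Write $G(x,y)=[\alpha(x)+\beta(y)\ge\theta]$. Sort the strings $x$ by non-increasing $\alpha(x)$, and cut this order into blocks $X_1,\dots,X_t$ of size $N/t$. For each $y$, the strings $x$ with $G(x,y)=1$ form an initial segment of the order.

Let $v_j(y)=1$ if this segment contains all of $X_j$, and $v_j(y)=0$ otherwise. To compute $v_j(y)$, evaluate $G$ at the last element of $X_j$. Set

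$$\widehat G(x,y)=\sum_{j=1}^t[x\in X_j]\,v_j(y).$$

Then $\widehat G\le G$. For each $y$, the two functions can differ only on the first block $X_j$ with $v_j(y)=0$. If there is such a block, add the $N/t$ inputs of $X_j\times\{y\}$ to the list. ∎

Now we prove the Structure Lemma.

*Proof of Lemma 1.2.* Write $C=[\sum_i w_iG_i\ge\theta]$, and normalize the top gate as follows.

1. If $w_i<0$, use $w_iG_i=|w_i|(1-G_i)-|w_i|$ to replace $G_i$ by its negation, adjusting $\theta$. All weights are now nonnegative.
2. Let $T$ be the least power of two exceeding $|\theta|$ and all the weights. Add a constant-$1$ gate of weight $T-\theta$, which lies strictly between $0$ and $2T$. The threshold is now $T$.
3. Split each weight into its binary digits, with one copy of its gate for each nonzero digit. Sort the copies by weight.

After renaming, we have

$$C=\Big[\sum_{i=1}^m w_iG_i\ge T\Big],\qquad T\ge w_1\ge\dots\ge w_m\ \text{ powers of two},$$

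where $m$ and $\log T$ are at most $\mathrm{poly}(s)$. Apply Lemma 3.2 to each $G_i$, let $E$ be the concatenation of the $m$ lists, and define

$$P_\ell=\sum_{i\le\ell}w_i\widehat G_i-T\qquad(1\le\ell\le m).$$

The constant $1$ is a rectangle, so $P_\ell$ is a rectangle sum of length at most $mt+1$. The bounds on $E$ and on the running time follow from Lemma 3.2.

At a zero of $P_\ell$ we have $\sum_{i\le m}w_iG_i\ge\sum_{i\le\ell}w_i\widehat G_i=T$, so $C$ accepts. Conversely, at an accepted input outside $E$ we have $\widehat G_i=G_i$ for all $i$, and Lemma 3.1 gives an $\ell$ with $P_\ell=0$. ∎

## 4 Shaving Logs Implies $\mathsf{THR}\circ\mathsf{THR}$ Lower Bounds

We first show that each of the five problems detects zeros of nonnegative rectangle sums.

**Lemma 4.1.** *Let $Q(x,y)=\sum_{i=1}^d c_iu_i(x)v_i(y)$ be a rectangle sum with $Q\ge0$ everywhere. Deciding whether $Q$ has a zero reduces to one instance of any of the five problems. The instance has $2N$ points in all, dimension at most $5d$, and entries in $\{0,\pm1,\pm c_1,\dots,\pm c_d\}$. It can be written down in time $N$ times a polynomial in $n$, $d$ and the coefficient length.*

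*Proof.* Discard the terms with $c_i=0$. If none remain, the answer is yes.

For Weighted-Max-IP, use the vectors $(u_i(x))_i$ and $(v_i(y))_i$ with weights $-c_i$. The optimum is $-\min Q$.

For the other four problems, define $a_x,b_y\in\mathbb Z^{5d}$ by giving them the following five coordinates for each $i$:

$$
\begin{array}{rccccc}
a_x: & u_i(x) & 1-u_i(x) & 0 & c_i & 0\\
b_y: & c_iv_i(y) & 0 & c_i(1-v_i(y)) & 0 & 1
\end{array}
$$

All these points have squared norm $\rho=\sum_i(1+c_i^2)$, and

$$a_x\cdot b_y=Q(x,y)\ge0,\qquad a_x\cdot a_{x'}\ge\sum_ic_i^2>0,\qquad b_y\cdot b_{y'}\ge d>0.$$

Let $A=\{a_x\}$ and $B=\{b_y\}$.

- **Hopcroft's problem.** The set $A\cup B$ contains an orthogonal pair exactly when $Q$ has a zero.
- **Furthest Pair.** For $p,q\in A\cup B$ we have $\|p-q\|_2^2=2\rho-2\,p\cdot q$. So the maximum squared distance is $2\rho$ exactly when $Q$ has a zero.
- **Closest Pair.** The minimum squared distance between $A$ and $-B$ is $2\rho+2\min Q$.
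- **$\mathbb Z$-Max-IP.** The maximum inner product between $A$ and $-B$ is $-\min Q$. ∎

If repeated points are not allowed, first add the $n$ vanishing rectangles $x_j\cdot0$ and $0\cdot y_j$ to $Q$, each with coefficient $1$. The points in each set are then distinct.

**Lemma 4.2.** *Assume (H). For every $k$, one can decide in time $O(2^n/n^k)$ whether $C\wedge C'\wedge C''$ is satisfiable, where $C,C',C''$ are $\mathsf{THR}\circ\mathsf{THR}$ circuits with $n$ inputs and size at most $n^k$.*

*Proof.* We may assume that $n$ is large and even. Apply Lemma 1.2 to the three circuits. Choose $t=\mathrm{poly}(n)$ large enough that building the three lists, and evaluating the conjunction on every listed input, takes time $O(2^n/n^k)$.

For each choice of rectangle sums $P,P',P''$, one from each circuit, form

$$Q=P^2+(P')^2+(P'')^2 .$$

By Lemma 1.2, the conjunction is satisfiable if and only if it accepts a listed input or some $Q$ has a zero.

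A product of two rectangles is a rectangle, so expanding the squares writes each $Q$ as a nonnegative rectangle sum. The number of these sums, their lengths and their coefficient lengths are all $\mathrm{poly}(n)=\mathrm{polylog}(N)$. By Lemma 4.1 and (H), for every sufficiently large $K$ we can test them all in time $\mathrm{poly}(n)\cdot(N+N^2/\log^KN)$. The polynomial does not depend on $K$, so a large enough $K$ gives time $O(2^n/n^k)$. ∎

We can now prove the main theorem.

**Reminder of Theorem 1.1.** *If one of the five problems has a deterministic $N^2\,\mathrm{poly}(d)/\log^{\omega(1)}N$-time algorithm for polylogarithmic $d$, then $\mathsf{NEXP}$ does not have polynomial-size $\mathsf{THR}\circ\mathsf{THR}$ circuits.*

*Proof.* Suppose that $\mathsf{NEXP}$ has such circuits. Then $\mathsf{NEXP}\subseteq\mathsf{P}/\mathrm{poly}$, so it is enough to construct the algorithms required by Theorem 2.1.

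Let $D$ be a fan-in-two circuit with $n$ inputs and at most $n^k$ gates. Circuit evaluation is in $\mathsf P$, so by assumption it has polynomial-size $\mathsf{THR}\circ\mathsf{THR}$ circuits. Fixing the description of the subcircuit below a gate of $D$ shows that this gate is computed by a $\mathsf{THR}\circ\mathsf{THR}$ circuit of size at most $n^{k'}$, where $k'$ depends only on $k$.

Guess a circuit $C_g$ of at most this size for each gate $g$. When $g$ is an input variable, let $C_g$ be that variable. For each gate $g=f(g_1,g_2)$ and each $\sigma,\tau\in\{0,1\}$, test that

$$[C_{g_1}=\sigma]\ \wedge\ [C_{g_2}=\tau]\ \wedge\ [C_g\ne f(\sigma,\tau)]$$

is unsatisfiable. Each bracket is a $\mathsf{THR}\circ\mathsf{THR}$ circuit, so Lemma 4.2 applies. By induction along $D$, all tests pass exactly when every $C_g$ computes $g$.

Accept if all tests pass and the circuit guessed for the output gate is unsatisfiable. Some guess is accepted exactly when $D$ is unsatisfiable. There are at most $4n^k+1$ calls to Lemma 4.2. With a large enough exponent in that lemma, each call takes time $O(2^n/n^{2k})$, for a total of $O(2^n/n^k)$.

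Theorem 2.1 now gives $\mathsf{NEXP}\not\subseteq\mathsf{P}/\mathrm{poly}$, a contradiction. ∎

**Remark 4.3** (Short coordinates). The theorem still holds if (H) is assumed only for entries of $O(\log N)$ bits. The proof needs only a nondeterministic certificate that each sum $Q$, of length $d=\mathrm{poly}(n)$, has no zero. We obtain one by reducing modulo a prime, as in [Che18a, Lemma 3.2].

If $Q$ has no zero, the product of its values is a nonzero integer of $2^n\,\mathrm{poly}(n)$ bits. For large $n$, some prime $p<4^n$ therefore divides none of the values. Guess an integer $2\le p<4^n$ and reduce the coefficients of $Q$ modulo $p$. This gives a rectangle sum $Q'$ with values in $[0,dp)$.

Use Lemma 4.1 to check that $(Q'-qp)^2$ has no zero for each integer $0\le q<d$. These sums have $O(n)$-bit coefficients. The checks pass exactly when $p$ divides no value of $Q$, which certifies that $Q$ has no zero.

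## References

[BBR09] O. Bailleux, Y. Boufkhad and O. Roussel. New encodings of pseudo-Boolean constraints into CNF. *SAT*, 2009.

[BV14] E. Ben-Sasson and E. Viola. Short PCPs with projection queries. *ICALP*, 2014.

[CGJ87] E. G. Coffman, M. R. Garey and D. S. Johnson. Bin packing with divisible item sizes. *Journal of Complexity* 3, 1987.

[Che18a] L. Chen. Toward super-polynomial size lower bounds for depth-two threshold circuits. arXiv:1805.10698, 2018.

[Che18b] L. Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. *CCC*, 2018.

[CW19] L. Chen and R. Williams. Stronger connections between circuit analysis and circuit lower bounds, via PCPs of proximity. *CCC*, 2019.

[HP10] K. A. Hansen and V. V. Podolskii. Exact threshold circuits. *CCC*, 2010.

[Mat91] J. Matoušek. Computing dominances in $E^n$. *Information Processing Letters* 38, 1991.

[MTT61] S. Muroga, I. Toda and S. Takasu. Theory of majority decision elements. *Journal of the Franklin Institute* 271, 1961.

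[SXY26] B. Saha, Y. Xu and C. Ye. Furthest pair requires quadratic time in superconstant dimension under SETH. arXiv:2606.25887, 2026.

[Tom26] T. S. Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.

[Wil13] R. Williams. Improving exhaustive search implies superpolynomial lower bounds. *SIAM Journal on Computing* 42(3), 2013.

[Wil14a] R. Williams. Nonuniform ACC circuit lower bounds. *Journal of the ACM* 61(1), 2014.

[Wil14b] R. Williams. New algorithms and lower bounds for circuits with linear threshold gates. *STOC*, 2014.

[Wil18] R. Williams. On the difference between closest, furthest, and orthogonal pairs: nearly-linear vs barely-subquadratic complexity. *SODA*, 2018.
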